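\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper, hmargin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{A foliated Uhlenbeck compactness theorem}
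\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Riemannian foliations of closed manifolds for which Uhlenbeck's compactness theorem holds for basic connections modulo basic gauge transformations. Baraglia and Hekmati showed that it can fail. We attach Euler classes to the characters of Molino's structure algebra, and prove that compactness holds for all compact structure groups if and only if no non-trivial sum of squares of these classes vanishes on a finite cover. A single closed leaf is enough. This gives compactness up to bubbling, with fixed transverse structure, for contact instantons on every closed $K$-contact $5$-manifold and for transverse Hermitian-Einstein connections on every closed Sasakian manifold. The obstruction is not confined to the fundamental group: on a simply connected $6$-manifold we give a family of isometric flows for which compactness fails at exactly two slopes, $\pm\sqrt2$.
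\end{abstract}

\maketitle

\section{Introduction}

This paper answers the question of when Uhlenbeck's compactness theorem \cite{uhl} is valid transverse to a Riemannian foliation. The question comes from instantons in more than four dimensions. On a $K$-contact $5$-manifold with contact form $\eta$, a solution of the contact instanton equation \cite{kaza}
\begin{equation}\label{equ:ci}
*F_A=-\eta\wedge F_A
\end{equation}
is a connection which is basic for the Reeb foliation and anti-self-dual across it. Baraglia and Hekmati constructed the moduli spaces of solutions in \cite{bh1}. In \cite{bh2} they proved a foliated Hitchin-Kobayashi correspondence, which on a Sasakian manifold identifies the solutions with polystable transverse holomorphic bundles. Wang \cite{wang} proposed a Donaldson theory for all taut Riemannian foliations of codimension $4$. The global study of any of these moduli spaces needs a compactness theorem.\\

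Let $X$ be a closed connected manifold with a Riemannian foliation $\F$ of codimension $q$. The statement one would like to have is the following.

\begin{definition}\label{def:uhl}
We say that $\F$ has the {\em Uhlenbeck property} if the following holds for every compact Lie group $G$, every foliated principal $G$-bundle $P\to X$ and every finite $p\ge2$ with $p>q/2$. Any sequence of basic connections on $P$ with curvature bounded in $L^p$ has a subsequence which, after basic gauge transformations, converges weakly in $L^{p,1}$.
\end{definition}

Gauge fixing on local transversals always produces a limit, but the limit may live on a different foliated bundle. Baraglia and Hekmati observed that this happens for flat line bundles over an irrational linear flow on $T^3$ \cite[\S 6.1]{bh2}. Their example yields flat $SU(2)$-connections in codimension $4$, so a compactification of the kind proposed in \cite{wang} needs some hypothesis if the foliated bundle is to be kept fixed. The cause of the failure in this example is that the basic cohomology $H^1_B(X)$ is an irrational subspace of $H^1(X;\R)$. Kordyukov, Lejmi and Weber exclude this possibility in their work on the basic Seiberg-Witten equations \cite{klw}. For non-abelian groups, Kasuya \cite{kas} obtained compactness results with fixed transverse structure for flat and harmonic bundles on Sasakian manifolds.\\

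For non-abelian groups the true obstruction turns out to be quadratic, and to lie in degree four. By Molino's theory, the directions in which the leaf closures extend beyond the leaves form a bundle of Lie algebras $\g$. In Section \ref{sec:euler} we attach to each invariant character $\lambda$ of $\g$ an {\em Euler class} $e(\lambda)$, of degree $2$, in the equivariant cohomology of the space of leaf closures. For instance, suppose that a torus $T$ acts freely on $X$ and that the leaves are the orbits of a dense connected subgroup with Lie algebra $\mathfrak h$. Then the characters are the linear forms on $\mathfrak t/\mathfrak h$, and $e(\lambda)\in H^2(X/T;\R)$ is obtained by applying $\lambda$ to the Chern class of $X\to X/T$.

\begin{definition}\label{def:aniso}
We say that $\F$ is {\em anisotropic} if, on every connected finite cover of $X$, a relation
\[
e(\lambda_1)^2+\dots+e(\lambda_k)^2=0
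\]
between characters implies that $\lambda_1=\dots=\lambda_k=0$.
\end{definition}

\begin{theorem}[Foliated Uhlenbeck compactness]\label{thm:main}
A Riemannian foliation of a closed connected manifold has the Uhlenbeck property if and only if it is anisotropic. If it is not anisotropic, then some foliated $U(r)$-bundle carries a sequence of basic connections with uniformly bounded curvature, no subsequence of which is bounded in $L^1$ modulo basic gauge transformations.
\end{theorem}

No tautness or orientability is assumed. The criterion is often easy to check.

\begin{corollary}\label{cor:closed}
A Riemannian foliation of a closed connected manifold has the Uhlenbeck property if it has a closed leaf, or if its structure Lie algebra is perfect. In particular, the Reeb foliation of every closed $K$-contact manifold has the Uhlenbeck property.
\end{corollary}

For taut transversely K\"ahler Killing foliations, we show that irrationality of $H^1_B(X)$ is the only obstruction (Proposition \ref{prop:kahler}). In general this is far from true. Example \ref{ex:pell} is a simply connected $6$-manifold with isometric flows $\F_\alpha$, $\alpha\in\R$, which have the Uhlenbeck property exactly when $\alpha^2\ne2$. At the two exceptional slopes the divergent sequence comes from Pell's equation.\\

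Theorem \ref{thm:main} rests on a result that applies to every Riemannian foliation. Fix a basic connection $A_0$ on $P$. The {\em Higgs field} $\varphi_A$ of a basic connection $A$ is the restriction of $A-A_0$ to $\g$.

\begin{theorem}\label{thm:higgs}
Let $p$ be as in Definition \ref{def:uhl}.
\begin{itemize}
\item[(i)] A sequence of basic connections on $P$ with curvature bounded in $L^p$ has a subsequence converging weakly in $L^{p,1}$ modulo basic gauge transformations if and only if it has a subsequence with Higgs fields bounded in $L^2$.
\item[(ii)] If $\F$ is anisotropic, there is a constant $C$ such that every basic connection on $P$ satisfies
\[
\|\varphi_A\|_{L^2}\le C\,(1+\|F_A\|_{L^2}).
\]
\end{itemize}
\end{theorem}

The estimate in (ii) involves only the Yang-Mills energy, so it survives bubbling. This gives the compactness theorem for the moduli spaces with which we began.

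\begin{theorem}\label{thm:inst}
Let $X$ be oriented and let $\F$ be taut, transversely oriented and anisotropic. Let $A_i$ be a sequence of basic connections on a fixed foliated bundle $P$, and suppose that either
\begin{itemize}
\item[(a)] $q=4$ and the $A_i$ are transversely anti-self-dual, or
\item[(b)] $\F$ is transversely K\"ahler, $G=U(r)$ and the $A_i$ are transverse Hermitian-Einstein.
\end{itemize}
After passing to a subsequence, there are a closed saturated set $\Sigma$, a foliated bundle $P_\infty\to X\setminus\Sigma$ with a basic connection $A_\infty$, and isomorphisms of foliated bundles $h_i:P_\infty\to P$, defined over saturated open sets exhausting $X\setminus\Sigma$, such that $h_i^*A_i\to A_\infty$ smoothly on compact sets.

In case (a), $\Sigma$ is a finite union of closed leaves, and $(P_\infty,A_\infty)$ extends to a foliated bundle on $X$ with a basic anti-self-dual connection. In case (b), $\Sigma$ has finite Hausdorff measure in codimension $4$, and the limit extends to a transverse reflexive sheaf on $X$ with an admissible Hermitian-Einstein metric.
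\end{theorem}

By Corollary \ref{cor:closed}, case (a) covers the solutions of (\ref{equ:ci}) on all closed $K$-contact $5$-manifolds. Case (b) covers the higher contact instantons of \cite{bh2} on all closed Sasakian manifolds. In both cases the Reeb foliation may be irregular.\\

We comment on the proofs and their sources. The Higgs field is the familiar moment map of an invariant connection \cite{fm,bgv}, here attached to the closure of the holonomy pseudogroup. For Killing foliations our Euler classes belong to the equivariant basic cohomology of Goertsches and T\"oben \cite{gt}. To prove Theorem \ref{thm:higgs}(i) we average ordinary gauge transformations over leaf closures, in the spirit of Grove and Karcher \cite{gk}. For (ii), we show that a divergent Higgs field has asymptotic weights which are characters on a finite cover. The Chern-Weil formula then forces the sum of the squares of their Euler classes to vanish. The converse is arithmetic. From a vanishing sum of squares we must build infinitely many sums of line bundles which are all isomorphic to one another. We use Voronoi's reduction theory, together with a device from Hilbert's solution of Waring's problem \cite{hil}. The resulting rank may be large, and we do not determine the foliations for which compactness holds for one given group, such as $SU(2)$.\\

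The paper is organised as follows. Section \ref{sec:tg} recalls Molino's theory and introduces the Euler classes and the Higgs field. Sections \ref{sec:gauge} and \ref{sec:estimate} prove the two parts of Theorem \ref{thm:higgs}. Section \ref{sec:failure} constructs the divergent sequences and completes the proof of Theorem \ref{thm:main}. Section \ref{sec:appl} contains examples and the proof of Theorem \ref{thm:inst}.

\section{Transverse geometry and leaf closures}\label{sec:tg}

\subsection{Basic connections}

We fix a bundle-like metric on $X$. A form is {\em basic} if both it and its exterior derivative vanish on contraction with vectors tangent to the leaves. A {\em foliated principal $G$-bundle} is a principal bundle $P\to X$ with a $G$-invariant foliation whose leaves cover those of $\F$. A connection or gauge transformation is basic if it is basic as a form or function on $P$. Connections and gauge transformations are smooth, except for weak limits. We write $L^{p,k}$ for the Sobolev space with $k$ derivatives in $L^p$.

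Fix a basic connection $A_0$ on $P$; if there is none, there is nothing to prove. Embed $G$ in some $U(r)$, and let $E$ be the associated Hermitian bundle. Gauge transformations are then sections of $\End E$, and they act by $g^*A=g^{-1}Ag+g^{-1}dg$. Let $\varrho$ be the nearest point retraction onto $G$ from a tubular neighbourhood of $G$ in $\End\C^r$. It commutes with left and right multiplication by $G$.

\subsection{Molino's fibrations}

A foliation is {\em transversely parallelisable} if its normal bundle has a global frame of basic sections. On a closed manifold, the leaf closures of such a foliation are the fibres of a smooth fibre bundle \cite[Chapter 4]{mol}. We apply this twice.

Let $O=O(q)$, with Lie algebra $\mathfrak o$, and let $\hat X\to X$ be the bundle of orthonormal frames normal to $\F$. The solder form and the transverse Levi-Civita form $\gamma$ make the lifted foliation transversely parallelisable. Together with $A_0$, they do the same on $\hat P=P\times_X\hat X$. We obtain fibrations by leaf closures
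\[
b:\hat X\to W,\qquad b_P:\hat P\to W_P,
\]
which are equivariant for $O$ and for $G\times O$ respectively. The space of leaf closures of $\F$ is $W/O$. Every open saturated subset of $X$ is a union of leaf closures.

The basic sections of the normal bundle of the foliation of $\hat X$ are the sections of a transitive Lie algebroid $\B\to W$, and the basic forms on $\hat X$ are the sections of $\wedge^*\B^*$ \cite[Chapter 6]{mm}. The kernel $\g$ of the anchor $\B\to TW$ is a bundle of Lie algebras, whose fibre is the {\em structure Lie algebra} of $\F$. Its sections are those tangent to the fibres of $b$. On a finite cover of $X$, the corresponding bundle is the pullback of $\g$.

Each $\zeta\in\mathfrak o$ generates a section $\zeta^\#$ of $\B$. We have $\zeta^\#(w)\in\g_w$ exactly when $\zeta$ lies in the isotropy algebra $\mathfrak o_w$ of $w\in W$. We fix $O$-invariant metrics on $W$ and $\B$, and let $\vartheta:\B\to\g$ be the orthogonal projection. A vector field $Y$ on $W$ has a unique lift $Y^h$ to $\ker\vartheta$.

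\subsection{Euler classes}\label{sec:euler}

We compute $H^*_O(W)$, with real coefficients, using the Cartan differential $d_O=d-\iota_{\zeta^\#}$ \cite[Chapter 7]{bgv}.

\begin{definition}
A {\em character} of $\F$ is an $O$-invariant section $\lambda$ of $\g^*$ such that
\begin{equation}\label{equ:char}
Z(\lambda(v))=\lambda([Z,v])\qquad\text{for all }Z\in\Gamma(\B),\ v\in\Gamma(\g).
\end{equation}
\end{definition}

Thus $\lambda$ vanishes on $[\g,\g]$, and is parallel for the flat connection that $\B$ induces on $\g/[\g,\g]$. As $X$ is connected, a non-zero character is nowhere zero.

Let $\theta_\lambda$ be an $O$-invariant basic $1$-form on $\hat X$ which restricts to $\lambda$ on $\g$, such as $\lambda\circ\vartheta$. Equation (\ref{equ:char}) says that $\iota_vd\theta_\lambda=0$ for $v\in\g$. Hence $d_O\theta_\lambda$ descends to a closed equivariant form on $W$. Two choices of $\theta_\lambda$ differ by an invariant $1$-form on $W$, so the {\em Euler class}
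\[
e(\lambda)=[d_O\theta_\lambda]\in H^2_O(W)
\]
is well defined and linear in $\lambda$. We shall also use the $\g$-valued equivariant $2$-form
\begin{equation}\label{equ:omega}
\Omega_O=\Omega+\vartheta(\zeta^\#),\qquad\text{where }\ \Omega(Y,Y')=\vartheta[Y^h,Y'^h].
\end{equation}
It satisfies $\lambda(\Omega_O)=-d_O(\lambda\circ\vartheta)$.

\begin{lemma}\label{lem:euler}
\leavevmode
\begin{itemize}
\item[(i)] If $\sum_je(\lambda_j)^2=0$, then $\lambda_j(\zeta^\#(w))=0$ for all $j$, all $w\in W$ and all $\zeta\in\mathfrak o_w$. Equivalently, each $e(\lambda_j)$ restricts to zero on every $O$-orbit.
\item[(ii)] The characters with $e(\lambda)=0$ are the restrictions to $\g$ of the closed basic $1$-forms on $X$.
\item[(iii)] The map $e$ is injective if and only if $H^1_B(X)$ is a rational subspace of $H^1(X;\R)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The equivariant cohomology of the orbit of $w$ is the ring of invariant polynomials on $\mathfrak o_w$, and $e(\lambda)$ restricts to $\zeta\mapsto-\lambda(\zeta^\#(w))$. A sum of squares of real linear forms vanishes only if each form does.

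(ii) We have $e(\lambda)=0$ exactly when $\theta_\lambda$ can be chosen with $d_O\theta_\lambda=0$. This means that $\theta_\lambda$ is closed and descends to $X$. The restriction to $\g$ of any closed basic $1$-form satisfies (\ref{equ:char}).

(iii) A closed basic $1$-form with integral periods is the differential of a basic map to the circle. Such a map is constant on leaf closures, so the form vanishes on $\g$. Conversely, suppose that all closed basic $1$-forms vanish on $\g$. Then they descend to $W$, and $H^1_B(X)$ is the image of $H^1_O(W)\to H^1_O(\hat X)=H^1(X;\R)$. This image is rational.
\end{proof}

\subsection{The Higgs field}

The basic sections of $\End E$ over $\hat X$ are the sections of an $O$-equivariant Hermitian vector bundle $\A\to W$ \cite{elk}. Its fibre at $w$ is the algebra of leafwise parallel endomorphisms of $E$ over $b^{-1}(w)$.

Let $A=A_0+a$ be a basic connection. Its {\em Higgs field} is
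\[
\varphi_A=a|_\g\in\Gamma(W,\g^*\otimes\A).
\]
The norm $|\varphi_A|$ may be regarded as a basic function on $X$, and $|\varphi_A|\le C|a|$.

Give $\End E$ the connection which uses $A_0$ on the source and $A$ on the target. It preserves basic sections, and so defines a unitary $O$-invariant $\B$-connection on $\A$:
\[
\nabla^A_Zu=\nabla^{A_0}_Zu+a(Z)u,\qquad Z\in\Gamma(\B).
\]
Its curvature is $R_Au=F_Au-uF_{A_0}$. For $v\in\g$ the operator $\Phi_A(v)=\nabla^A_v$ has order zero, and is a skew-Hermitian endomorphism of $\A$. It differs from left multiplication by $\varphi_A(v)$ by a term independent of $A$, and $\Phi_A(v)1=\varphi_A(v)$. Therefore
\begin{equation}\label{equ:compare}
C^{-1}|\varphi_A|\le|\Phi_A|\le C(1+|\varphi_A|),\qquad|R_A|\le C(1+|F_A|).
\end{equation}
The definition of curvature gives
\begin{equation}\label{equ:moment}
[\nabla^A_Z,\Phi_A(v)]=\Phi_A([Z,v])+R_A(Z,v).
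\end{equation}

\begin{lemma}\label{lem:gauge}
There is a constant $C$ such that $|\varphi_A|\le C(1+|h^*A-A_0|)$ pointwise, for every basic connection $A$ and every basic gauge transformation $h$.
\end{lemma}
\begin{proof}
The gauge transformation $h$ is a unitary section of $\A$, and
\[
\varphi_{h^*A}(v)=h^{-1}\varphi_A(v)h+h^{-1}\big(\Phi_{A_0}(v)h\big).
\]
The last term is bounded independently of $h$.
\end{proof}

\section{Compactness with bounded Higgs field}\label{sec:gauge}

We prove a local form of Theorem \ref{thm:higgs}(i), since it is needed when there is bubbling. Fix $p\ge2$ with $p>q/2$.

\begin{proposition}\label{prop:local}
Let $U'\Subset U$ be open saturated subsets of $X$. Let $A_i$ be basic connections on $P$ such that $F_{A_i}$ is bounded in $L^p$, and $\varphi_{A_i}$ is bounded in $L^2$, on each compact subset of $U$. After passing to a subsequence, there are basic gauge transformations $h_i$ of $P|_{U'}$ such that $h_i^*A_i-A_0$ is bounded in $L^{p,1}(U')$.

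If, near each point of $U$, the $A_i$ are bounded in $C^\infty$ in suitable local basic trivialisations, then $h_i^*A_i-A_0$ can be taken bounded in $C^\infty(U')$.
\end{proposition}
\begin{proof}
Choose an open saturated set $U''$ with $U'\Subset U''\Subset U$. We work over a small saturated neighbourhood of $\overline{U''}$, and pass to subsequences without comment.

\smallskip
{\em Step 1: ordinary gauge transformations.} Cover this neighbourhood by finitely many foliated charts. In each of them $A_i$ is pulled back from a ball in $\R^q$. Since $p>q/2$, we can take the balls so small that Uhlenbeck's gauge fixing theorem \cite{uhl}, \cite[Theorem B]{weh} applies for all $i$. After shrinking the charts, we obtain smooth basic sections $s_{\alpha,i}$ of $P$ in which the connection forms are bounded in $L^{p,1}$. They are also bounded in $L^{2p}$, by Sobolev embedding in dimension $q$. It follows that the transition functions $t_{\alpha\beta,i}$ are bounded in $L^{2p,1}\cap L^{p,2}$. Locally they are functions of $q$ variables and $2p>q$, so we may assume that they converge uniformly on compact sets.

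Take a partition of unity $\{\psi_\alpha\}$ and a large index $i_0$. For $i\ge i_0$ set
\[
g_i=\varrho\Big(\sum_\alpha\psi_\alpha\,s_{\alpha,i}\,s_{\alpha,i_0}^{-1}\Big).
\]
In the frames $s_{\beta,i_0}$ and $s_{\beta,i}$ the sum is $\sum_\alpha\psi_\alpha t_{\beta\alpha,i}t_{\beta\alpha,i_0}^{-1}$. This is uniformly close to the identity, and bounded in $L^{2p,1}\cap L^{p,2}$. Hence $g_i$ is a gauge transformation, in general not basic, and
\begin{equation}\label{equ:Bi}
B_i=g_i^*A_i\quad\text{is bounded in }L^{2p}\cap L^{p,1}.
\end{equation}

\smallskip
{\em Step 2: the quotients $g_ig_j^{-1}$ are nearly basic.} Regard the $g_i$ as functions on $\hat P$. Let $Z_1,\dots,Z_N$ be vector fields on $\hat P$ representing a basic frame of the normal bundle. They project to $W_P$. For any basic connection $A$, the functions $A(Z_k)$ are basic, and so constant on the fibres of $b_P$.

On the manifold $\mathcal P=\hat P\times_{W_P}\hat P$, consider the functions
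\[
c_i(x,y)=g_i(x)^{-1}g_i(y).
\]
Since $dg_i=g_iB_i-A_ig_i$, the derivative of $c_i$ along a tangent vector $(Y,Y')$ is
\begin{equation}\label{equ:dc}
-B_i(Y)c_i+c_iB_i(Y')+g_i(x)^{-1}\big(A_i(Y)-A_i(Y')\big)g_i(y).
\end{equation}
The tangent bundle of $\mathcal P$ is spanned by the vectors $(Z_k,Z_k)$ and by the pairs of vectors tangent to the fibres of $b_P$. For the former, the last term of (\ref{equ:dc}) vanishes. A vector $Y$ tangent to a fibre of $b_P$ projects to a vector tangent to a fibre of $b$, so
\[
|A_i(Y)|\le C(1+|\varphi_{A_i}|)|Y|.
\]
Thus $c_i$ is bounded in $L^{2,1}$. By Rellich's theorem we may assume that it converges in $L^2$ over $U''$.

Put $u_{ij}=g_ig_j^{-1}$. Then $|u_{ij}(y)-u_{ij}(x)|=|c_i(x,y)-c_j(x,y)|$. Let $\Pi$ be the operator of averaging over the fibres of $b_P$, for a $(G\times O)$-invariant metric on $\hat P$. It sends sections of $\End E$ to basic sections, and it is bounded on every $L^s$. We have shown that
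\begin{equation}\label{equ:small}
\|u_{ij}-\Pi u_{ij}\|_{L^2(U'')}\to0\qquad\text{as }i,j\to\infty.
\end{equation}

\smallskip
{\em Step 3: averaging.} For a matrix valued function $u$ on $\hat P$ write
\[
D_ku=Z_ku+A_i(Z_k)u-uA_j(Z_k).
\]
If $u$ is a gauge transformation, then $u^{-1}D_ku=(u^*A_i-A_j)(Z_k)$. Now
\[
u_{ij}^*A_i-A_j=g_j(B_i-B_j)g_j^{-1}.
\]
By (\ref{equ:Bi}), $D_ku_{ij}$ is bounded in $L^{2p}$ uniformly in $i$ and $j$. For each fixed $j$, the second derivatives $D_lD_ku_{ij}$ are bounded in $L^p$ uniformly in $i$.

Differentiation under the integral sign gives smooth functions $f_k$, depending only on the metric, such that $Z_k\Pi u=\Pi(Z_ku+f_ku)$. Moreover $\Pi$ commutes with multiplication by the basic functions $A_i(Z_k)$ and $A_j(Z_k)$. Hence
\begin{equation}\label{equ:commute}
D_k\Pi u=\Pi(D_ku+f_ku).
\end{equation}
So the bounds just stated for $u_{ij}$ hold also for $\Pi u_{ij}$.

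The distance $\delta_{ij}$ from $\Pi u_{ij}$ to $G$ is a basic function on $U''$. The distance to $G$ is bi-invariant and $1$-Lipschitz, so $|Z_k\delta_{ij}|\le|D_k\Pi u_{ij}|$. Thus $\delta_{ij}$ is bounded in $L^{2p,1}$, and it tends to zero in $L^2$ by (\ref{equ:small}). Morrey's inequality on transversals shows that $\delta_{ij}\to0$ uniformly on $U'$.

We can therefore fix a large $j$ and, for all $i\ge j$, define a basic gauge transformation over $U'$ by
\[
h_i=\varrho(\Pi u_{ij}).
\]
The equivariance of $\varrho$ gives the chain rules
\[
D_k\varrho(u)=d\varrho(D_ku),\qquad D_lD_k\varrho(u)=d\varrho(D_lD_ku)+d^2\varrho(D_lu,D_ku).
\]
So $D_kh_i$ is bounded in $L^{2p}$ and $D_lD_kh_i$ is bounded in $L^p$. The basic $1$-form $h_i^*A_i-A_j$ has components $h_i^{-1}D_kh_i$, and is therefore bounded in $L^{p,1}(U')$.

Under the additional hypothesis, use the given trivialisations in Step 1. Then $B_i$ is bounded in $C^\infty$. Iterating (\ref{equ:commute}) and the chain rule bounds all derivatives of $h_i^*A_i-A_j$.
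\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higgs}(i)]
If the Higgs fields are bounded, apply Proposition \ref{prop:local} with $U'=U=X$. The closure of the basic forms in $L^{p,1}$ is reflexive, so a subsequence converges weakly in it. The converse follows from Lemma \ref{lem:gauge}.
\end{proof}

\section{The estimate for the Higgs field}\label{sec:estimate}

In this section we prove Theorem \ref{thm:higgs}(ii). Suppose that the estimate fails. We shall produce a vanishing sum of squares on a finite cover.

By (\ref{equ:compare}) there are basic connections $A_i$ such that
\[
N_i=\|\Phi_{A_i}\|_{L^2(W)}\to\infty,\qquad\epsilon_i=R_{A_i}/N_i\to0\ \text{ in }L^2(W).
\]
Put $\Psi_i=\Phi_{A_i}/N_i$. For sections $Z$ of $\B$ and $v,v'$ of $\g$, Equation (\ref{equ:moment}) gives
\begin{align}
[\nabla^{A_i}_Z,\Psi_i(v)]&=\Psi_i([Z,v])+\epsilon_i(Z,v),\label{equ:psi1}\\
[\Psi_i(v),\Psi_i(v')]&=N_i^{-1}\big(\Psi_i([v,v'])+\epsilon_i(v,v')\big).\label{equ:psi2}
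\end{align}
There is no gauge in which the $\Psi_i$ are known to converge. We use instead the bounded function
\[
\chi_i(v)=\tr\exp\Psi_i(v)
\]
on the total space of $\g$. Let $m$ be the rank of $\A$.

\subsection{Asymptotic weights}

\begin{lemma}\label{lem:weights}
After passing to a subsequence, there is for almost every $w\in W$ a multiset $\Theta(w)=\{\lambda_1,\dots,\lambda_m\}\subset\g_w^*$ such that, for $v,v'\in\g_w$,
\[
\chi_i(v)\to\sum_ke^{\ii\lambda_k(v)},\qquad\tr\big(\Psi_i(v)\Psi_i(v')\big)\to-\sum_k\lambda_k(v)\lambda_k(v').
\]
The second convergence also holds in $L^1(W)$, and $\int_W\sum_k|\lambda_k|^2=1$.
\end{lemma}
\begin{proof}
The connections are unitary. By (\ref{equ:psi1}), the function $|\Psi_i|$ is bounded in $L^{2,1}(W)$, and so is $\chi_i(v)$ for each smooth section $v$. Choose a countable family of sections whose values are dense in every fibre of $\g$. We may assume that $|\Psi_i|$ converges in $L^2$ and almost everywhere, that $\epsilon_i\to0$ almost everywhere, and that $\chi_i(v)$ converges almost everywhere for each $v$ in the family.

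At a point $w$ where all of this holds, the sequence $\Psi_i(w)$ is bounded. By (\ref{equ:psi2}), each of its limit points is a linear family of commuting skew-Hermitian operators. Such a family has weights $\ii\lambda_1,\dots,\ii\lambda_m$. The function $\sum_ke^{\ii\lambda_k}$ agrees with $\lim\chi_i$ on a dense set, and it determines the multiset of weights. So all limit points have the same weights, which proves the pointwise statements. The rest follows by dominated convergence, since $|\Psi_i|^2$ converges in $L^1$ and has integral $1$.
\end{proof}

\begin{lemma}\label{lem:cover}
On a connected finite cover of $X$, the weights $\lambda_1,\dots,\lambda_m$ are characters.
\end{lemma}
\begin{proof}
For $Z\in\Gamma(\B)$, the derivation $[Z,\cdot\,]$ integrates to a flow $\tau^Z_t$ of linear automorphisms of $\g$, covering the flow of $Z$ on $W$. By (\ref{equ:psi1}),
\[
\frac{d}{dt}\chi_i(\tau^Z_tv)=\tr\big(\epsilon_i(Z,\tau^Z_tv)\exp\Psi_i(\tau^Z_tv)\big).
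\]
Hence $\chi_i\circ\tau^Z_t-\chi_i\to0$ in $L^2_{\rm loc}$ on the total space of $\g$. So for each $Z$ and $t$, the map $\tau^Z_t$ preserves $\Theta$ almost everywhere.

Given $w_0\in W$, choose sections $Z_1,\dots,Z_d$ whose anchors form a basis of $T_{w_0}W$. Put $\tau_t=\tau^{Z_1}_{t_1}\circ\dots\circ\tau^{Z_d}_{t_d}$ for small $t\in\R^d$. By Fubini's theorem there is a point $w$, as close to $w_0$ as we like, such that $\tau_t$ carries $\Theta(w)$ to $\Theta(\tau_tw)$ for almost every $t$. The points $\tau_tw$ parametrise a neighbourhood of $w_0$. Thus, after a change on a null set, $\Theta$ is given locally by smooth sections of $\g^*$ with constant multiplicities. By continuity it is now preserved everywhere by all the flows. A flow cannot permute the elements of a finite set non-trivially in small time. So each of these local sections is invariant, which is Equation (\ref{equ:char}).

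The multiset $\Theta$ is also $O$-invariant. The orderings of its distinct elements form an $O$-equivariant finite covering $W'\to W$. Then $X'=(\hat X\times_WW')/O$ is a finite cover of $X$. Its frame bundle is $\hat X\times_WW'$, and the leaf closures there are the fibres of the projection to $W'$. On any component of $X'$ the $\lambda_k$ are globally defined characters.
\end{proof}

\subsection{The Chern-Weil identity}

The formula $\bar\nabla_Y=\nabla^{A_i}_{Y^h}$ defines an ordinary $O$-invariant connection on $\A\to W$. Its curvature is
\[
R_{A_i}(Y^h,Y'^h)+\Phi_{A_i}(\Omega(Y,Y')).
\]
Since $E$, $A_0$ and $A_i$ are pulled back from $X$, an element $\zeta\in\mathfrak o$ acts on sections of $\A$ by $\nabla^{A_i}_{\zeta^\#}$. The moment of $\bar\nabla$, which is the difference between this action and the $\bar\nabla$-derivative along $\zeta$, is therefore $\Phi_{A_i}(\vartheta\zeta^\#)$. In the notation of (\ref{equ:omega}), the equivariant curvature of $\bar\nabla$ is
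\[
\bar R_i=N_i\big(\Psi_i(\Omega_O)+\epsilon_i|_{\ker\vartheta}\big).
\]
The class of $\tr\bar R_i^2$ in $H^4_O(W)$ does not depend on $i$ \cite[\S7.1]{bgv}. So the class of $N_i^{-2}\tr\bar R_i^2$ tends to zero. On the other hand, Lemma \ref{lem:weights} gives
\begin{equation}\label{equ:limit}
N_i^{-2}\tr\bar R_i^2\longrightarrow-\sum_k\lambda_k(\Omega_O)^2\qquad\text{in }L^1(W).
\end{equation}
The right hand side is a smooth closed equivariant form on $W$, by Lemma \ref{lem:cover}.

The class of a closed equivariant $4$-form depends continuously on the form in the $L^1$ norm. To see this, let $O$ act freely on a $5$-connected Stiefel manifold $S$. Cartan's map, from equivariant forms on $W$ to forms on the closed manifold $(W\times S)/O$, involves no derivatives and induces an isomorphism on $H^4$. On a closed manifold, continuity follows from Hodge theory.

The limit in (\ref{equ:limit}) is therefore exact. Pulling back to the cover of Lemma \ref{lem:cover}, we obtain
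\[
e(\lambda_1)^2+\dots+e(\lambda_m)^2=0.
\]
The $\lambda_k$ are not all zero, by Lemma \ref{lem:weights}. So $\F$ is not anisotropic, and Theorem \ref{thm:higgs}(ii) is proved. \qed

\section{Construction of divergent sequences}\label{sec:failure}

The idea of the construction is simple. Suppose that an equivariant line bundle on $W$ has first Chern class close to a large Euler class $e(\lambda)$. On $\hat X$ we can cancel most of its curvature by adding a multiple of $\theta_\lambda$ to the connection, at the cost of a large Higgs field. The difficulty is that these line bundles are different foliated bundles. We have to assemble them into direct sums whose isomorphism class does not change.

\subsection{Two arithmetic lemmas}

\begin{lemma}\label{lem:squares}
For each $n$ there are positive integers $c,s$ with the following property. For every positive definite symmetric integer $n\times n$ matrix $M$, there are $z_1,\dots,z_s\in\Z^n$ such that $cM=\sum_lz_l\otimes z_l$.
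\end{lemma}
\begin{proof}
By Voronoi's theorem on perfect forms \cite{vor}, the positive definite matrices are covered by the $GL(n,\Z)$-translates of finitely many cones. Each of these is spanned by finitely many matrices $z\otimes z$ with $z\in\Z^n$. By Carath\'eodory's theorem we may take the cones to be simplicial. The coordinates of an integer matrix in one of them are then rational, with denominators dividing a fixed integer $c$. So $cM$ is a sum of at most $n(n+1)/2$ terms $k\,z\otimes z$, where $k$ is a non-negative integer. Write each $k$ as a sum of four squares.
\end{proof}

The next lemma is the one-variable case of the identity underlying \cite{hil}.

\begin{lemma}\label{lem:gauss}
For each $d\ge2$ there are a finite multiset $\Gamma$ of integers and a number $\sigma>0$ such that
\[
\frac1{|\Gamma|}\sum_{k\in\Gamma}e^{kz}\equiv e^{\sigma^2z^2/2}\pmod{z^{d+1}}.
\]
\end{lemma}
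\begin{proof}
The first $d$ moments of the standard Gaussian form a rational point of $\R^d$. It lies in the interior of the convex hull of the curve $(t,t^2,\dots,t^d)$, because a non-zero, non-negative polynomial has positive Gaussian mean. It therefore lies in the convex hull of finitely many rational points of the curve. Being rational, it is a convex combination of them with rational coefficients. Now clear the denominators of the points and of the coefficients.
\end{proof}

\subsection{Equivariant bundles}

The $O$-manifold $W$ is a finite $O$-CW complex \cite{ill}. So $Y=W/O$ is a finite complex, and $K(Y)$ is finitely generated. We identify bundles on $Y$ with equivariant bundles on $W$ on which all isotropy groups act trivially.

\begin{lemma}\label{lem:ktheory}
There are an integer $n_0\ge1$ and an equivariant bundle $\mathcal U$ on $W$ with the following property. If two complex vector bundles $E_1,E_2$ on $Y$ have the same equivariant Chern character on $W$, then
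\[
E_1^{\oplus n_0}\oplus\mathcal U\cong E_2^{\oplus n_0}\oplus\mathcal U
\]
as equivariant bundles.
\end{lemma}
\begin{proof}
The group $K_O(W)\otimes\C$ is a finitely generated module over the noetherian ring $R(O)\otimes\C$ \cite{seg}. So an element is zero if it vanishes in the completion at every maximal ideal. By \cite[\S3]{fht}, each such completion is the completed equivariant cohomology of the fixed set $W^S$ of a closed abelian subgroup $S$, with respect to the centraliser of $S$. The image of a bundle there is a linear combination of the Chern characters of its $S$-isotypic components over $W^S$. For a bundle coming from $Y$ there is only the trivial component, and the image is the restriction of the equivariant Chern character.

Hence every class in $K(Y)$ with zero equivariant Chern character maps to a torsion element of $K_O(W)$. These classes form a finitely generated group. So some multiple $n_0$ of this group lies in the kernel $J$ of $K(Y)\to K_O(W)$.

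Choose generators $[Q_a]-[Q'_a]$ of $J$, finite in number and closed under change of sign. Choose an equivariant bundle $\mathcal U$ such that $Q_a\oplus\mathcal U\cong Q'_a\oplus\mathcal U$ for all $a$. We may assume that $\mathcal U$ has a trivial summand of rank greater than $\dim Y$.

Suppose that $[Q]-[Q']\in J$. Then on $Y$ there is a stable isomorphism between $Q\oplus\bigoplus Q'_a$ and $Q'\oplus\bigoplus Q_a$, where the sums run over a finite list of generators, with repetitions. Add $\mathcal U$ to both sides, and replace each $Q_a$ by $Q'_a$ in turn. Then add a bundle on $Y$ complementary to $\bigoplus Q'_a$. This gives
\[
Q\oplus\mathcal U\oplus\C^k\cong Q'\oplus\mathcal U\oplus\C^k
\]
for some $k$, where $O$ acts trivially on $\C^k$.

The trivial summands can be cancelled one at a time. Indeed, in each fibre the unit vectors fixed by the isotropy group form a sphere of dimension greater than $\dim Y$. By induction over the cells, any two invariant unit sections are equivariantly homotopic. Their orthogonal complements are therefore isomorphic. So $Q\oplus\mathcal U\cong Q'\oplus\mathcal U$. Apply this with $Q=E_1^{\oplus n_0}$ and $Q'=E_2^{\oplus n_0}$.
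\end{proof}

By approximation, averaging and polar decomposition, an isomorphism between smooth Hermitian equivariant bundles can be taken smooth and unitary. Such a bundle on $W$ pulls back to $\hat X$ and descends to a foliated Hermitian bundle on $X$. Isomorphic equivariant bundles give isomorphic foliated bundles.

\subsection{The connections}

\begin{proposition}\label{prop:fail}
If $\F$ is not anisotropic, then some foliated Hermitian bundle on $X$ carries basic unitary connections $A_t$, $t\ge1$, such that $\sup_X|F_{A_t}|$ is bounded and $\|\varphi_{A_t}\|_{L^1}\to\infty$.
\end{proposition}
\begin{proof}
Both properties are preserved by taking the direct image under a finite cover. So we may assume that there are characters $\lambda_j$ on $X$ itself, not all zero, with $\sum_je(\lambda_j)^2=0$. Let $\mathfrak s$ be their span.

If $e(\lambda)=0$ for some non-zero $\lambda\in\mathfrak s$, let $\theta$ be the closed basic $1$-form given by Lemma \ref{lem:euler}(ii). Then the connections $d+\ii\,t\theta$ on the trivial line bundle have the required properties. From now on assume that $e$ is injective on $\mathfrak s$.

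\smallskip
{\em Step 1: line bundles.} Let $V\subset H^2_O(W)$ be the rational subspace of classes which vanish on every orbit. It contains $e(\mathfrak s)$ by Lemma \ref{lem:euler}(i). Every integral class is the first Chern class of an equivariant line bundle \cite[Appendix C]{ggk}. If the class lies in $V$, the identity components of the isotropy groups act trivially on this line bundle. There are finitely many orbit types, so some power of the bundle comes from $Y$. We thus obtain a lattice $V_\Z$ spanning $V$, and smooth Hermitian equivariant line bundles $L^x$, $x\in V_\Z$, which come from $Y$, are multiplicative in $x$, and have $c_1(L^x)=x$. Any product of more than $d=\max(2,\dim Y)$ classes in $V$ is zero.

\smallskip
{\em Step 2: lattice points.} The kernel $\mathcal N$ of the cup product $\Sym^2V\to H^4_O(W)$ is a rational subspace. It contains the non-zero positive semidefinite tensor
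\[
\beta=\sum_je(\lambda_j)\otimes e(\lambda_j).
\]
So for each $t\ge1$ there is an integral tensor $M_t\in\mathcal N$ with $|M_t-t\beta|\le C$. Fix an integral tensor $M_0\in\Sym^2V$ so positive that every $M_t+M_0$ is positive definite. By Lemma \ref{lem:squares},
\begin{equation}\label{equ:zl}
c(M_t+M_0)=\sum_{l=1}^sz_l\otimes z_l
\end{equation}
for some $z_l=z_l(t)\in V_\Z$. These classes have three properties.
\begin{itemize}
\item The class $\sum_lz_l^2\in H^4_O(W)$ is independent of $t$, since $M_t\in\mathcal N$.
\item Each $z_l$ stays at bounded distance from $e(\mathfrak s)$. To see this, evaluate (\ref{equ:zl}) on the covectors which annihilate $e(\mathfrak s)$. These also annihilate $\beta$.
\item We have $\sum_l|z_l|^2\to\infty$, since $\beta\neq0$.
\end{itemize}

\smallskip
{\em Step 3: a fixed bundle.} With $\Gamma$ as in Lemma \ref{lem:gauss}, set
\[
E_t=\bigotimes_{l=1}^s\ \bigoplus_{k\in\Gamma}L^{kz_l}.
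\]
Its equivariant Chern character is
\[
\ch(E_t)=|\Gamma|^s\exp\Big(\frac{\sigma^2}{2}\sum_lz_l^2\Big),
\]
which is independent of $t$. By Lemma \ref{lem:ktheory}, the bundles $E_t^{\oplus n_0}\oplus\mathcal U$ are all isomorphic. They define one foliated Hermitian bundle $E$ on $X$.

The summands of $E_t$ are the line bundles $L^x$ with $x=\sum_lk_lz_l$ and $k_l\in\Gamma$. Each such $x$ stays at bounded distance from $e(\mathfrak s)$. The mean of $|x|^2$ over the summands is $\sigma^2\sum_l|z_l|^2$, which tends to infinity.

\smallskip
{\em Step 4: cancelling the curvature.} Choose invariant unitary connections $\nabla^x$ on $L^x$, multiplicatively in $x$. Their equivariant curvatures are $-2\pi\ii\,\omega_x$, where $\omega_x$ represents $x$ and is linear in $x$. Extend $\omega_x$ linearly to all $x\in V$. After adding invariant $1$-forms from $W$, we may choose the forms $\theta_\lambda$, linearly in $\lambda\in\mathfrak s$, so that $d_O\theta_\lambda=\omega_{e(\lambda)}$.

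For each summand $L^x$ of $E_t$, choose $\lambda\in\mathfrak s$ with $|x-e(\lambda)|\le C$. On $\hat X$, the connection
\[
b^*\nabla^x+2\pi\ii\,\theta_\lambda
\]
is basic and $O$-invariant. Its equivariant curvature is $-2\pi\ii\,\omega_{x-e(\lambda)}$. So its curvature and its moment $\mu$ are bounded, with all derivatives, independently of $t$. Adding the bounded basic $1$-form $\mu(\gamma)$ makes the moment zero. The resulting connection descends to a basic connection on $X$, with bounded curvature.

Let $A_t$ be the direct sum of these connections and of a fixed basic connection on the foliated bundle defined by $\mathcal U$. We regard $A_t$ as a connection on $E$, using the isomorphisms of Step 3. Its curvature is uniformly bounded.

The pullback of $E$ to $\hat X$ comes from a bundle on $W$. For $v\in\g$, differentiation along $v$ by a basic connection acts as an endomorphism of this bundle. For $A_0$ the endomorphism is fixed. For $A_t$ it acts on the summand $L^x$ as $2\pi\ii\,\lambda(v)$, up to a bounded term. The difference of the two endomorphisms is $\varphi_{A_t}(v)$. For at least one summand $|x|\to\infty$, and hence $|\lambda|\to\infty$. Non-zero characters vanish nowhere, so $|\varphi_{A_t}|\to\infty$ uniformly.
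\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\F$ is anisotropic, it has the Uhlenbeck property by the two parts of Theorem \ref{thm:higgs}. If not, take the connections of Proposition \ref{prop:fail}. By Lemma \ref{lem:gauge}, $\|h_t^*A_t-A_0\|_{L^1}\to\infty$ for every choice of basic gauge transformations $h_t$.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Closed leaves and an exceptional slope}

\begin{proof}[Proof of Corollary \ref{cor:closed}]
Both hypotheses pass to finite covers. If the structure algebra is perfect, there are no non-zero characters.

Suppose that $L$ is a closed leaf, and let $w\in W$ lie over it. The set $\hat X|_L$ is closed and saturated, and its directions normal to the leaves are spanned by the fields $\zeta^\#$. So every element of $\g_w$ has the form $\zeta^\#(w)$ with $\zeta\in\mathfrak o_w$. By Lemma \ref{lem:euler}(i), the characters in a vanishing sum of squares are zero at $w$, and hence everywhere.

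Finally, the Reeb flow of a closed $K$-contact manifold is Riemannian and has a closed orbit \cite{ruk}.
\end{proof}

\begin{example}\label{ex:pell}
Let $S$ be the blow-up of $\mathbb{CP}^2$ at two points. Let $H$ be the class of a line and $D$ the sum of the two exceptional classes, so that $H^2=1$, $H\cdot D=0$ and $D^2=-2$. Let $X\to S$ be the principal $T^2$-bundle with Chern classes $H$ and $D$. These span a primitive sublattice of $H^2(S;\Z)$, so $X$ is simply connected. Choose a connection $(\theta_1,\theta_2)$ on this bundle, with $d\theta_1$ and $d\theta_2$ representing $H$ and $D$.

Let $\F_\alpha$ be the isometric flow generated by $(1,\alpha)\in\mathfrak t^2$. For rational $\alpha$ its leaves are closed. For irrational $\alpha$ we have $H^*_O(W)=H^*(S)$. The characters are then spanned by the restriction $\lambda$ of the basic form $\theta=\alpha\theta_1-\theta_2$, and
\[
e(\lambda)=\alpha H-D,\qquad e(\lambda)^2=\alpha^2-2.
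\]
By Theorem \ref{thm:main}, $\F_\alpha$ has the Uhlenbeck property if and only if $\alpha\ne\pm\sqrt2$.

For $\alpha=\sqrt2$ the failure already occurs for $SU(2)$. For each positive integer solution of $x^2-2y^2=1$, let $L$ be the line bundle on $S$ with $c_1(L)=xH-yD$. The bundles $L\oplus L^{-1}$ all have $c_2=-1$. So they are isomorphic, and pull back to a single foliated $SU(2)$-bundle on $X$. Give $L$ a connection with first Chern form $x\,d\theta_1-y\,d\theta_2$, pull it back to $X$, and add $2\pi\ii\,y\theta$. The first Chern form becomes $(x-\sqrt2\,y)\,d\theta_1$. The resulting $SU(2)$-connections have curvature tending uniformly to zero, while their Higgs fields grow like $y$.
\end{example}

\subsection{Transversely K\"ahler foliations}

A Riemannian foliation is {\em Killing} if Molino's commuting sheaf is constant \cite{mol,gt}. There is then an abelian Lie algebra $\mathfrak a$ of transverse Killing fields on $X$, which preserve all basic forms. Their natural lifts to $\hat X$ commute with all sections of $\B$, and trivialise $\g$. For these foliations, in the K\"ahler case, the phenomenon found in \cite{bh2} is the only obstruction.

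\begin{proposition}\label{prop:kahler}
Let $X$ be oriented, and let $\F$ be taut, Killing and transversely K\"ahler. Then $\F$ has the Uhlenbeck property if and only if $H^1_B(X)$ is a rational subspace of $H^1(X;\R)$.
\end{proposition}
\begin{proof}
If $H^1_B(X)$ is not rational, then $\F$ is not anisotropic, by Lemma \ref{lem:euler}(iii).

Suppose that it is rational. Let $\omega$ be the transverse K\"ahler form, let $q=2n$, and let $v\in\mathfrak a$. By Lemma \ref{lem:euler}, every closed basic $1$-form $\alpha$ satisfies $\alpha(v)=0$. Hence $\alpha\wedge\iota_v\omega\wedge\omega^{n-1}=0$. The form $\iota_v\omega$ is closed and basic. By Poincar\'e duality and the hard Lefschetz theorem for basic cohomology \cite{elk}, it equals $df$ for a basic function $f$.

So $v$ vanishes at a maximum of $f$. At a frame over this point, the lift of $v$ equals $\zeta^\#$ for some $\zeta$ in the isotropy algebra. The same is true on any finite cover. By Lemma \ref{lem:euler}(i), a character $\lambda$ occurring in a vanishing sum of squares annihilates the lift of $v$ at that frame. By (\ref{equ:char}) it does so everywhere. As $v$ was arbitrary, $\lambda=0$. Thus $\F$ is anisotropic, and Theorem \ref{thm:main} applies.
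\end{proof}

\subsection{Contact instantons and Hermitian-Einstein connections}

\begin{proof}[Proof of Theorem \ref{thm:inst}]
Since $\F$ is taut, Stokes' theorem holds for basic forms \cite[\S2.1]{bh2}. So basic Chern-Weil numbers depend only on the foliated bundle. In both cases the usual pointwise identities express the Yang-Mills energy in terms of these numbers. Thus $\|F_{A_i}\|_{L^2}$ is independent of $i$. By Theorem \ref{thm:higgs}(ii), the Higgs fields are bounded in $L^2(X)$.

On each local transversal the $A_i$ are ordinary anti-self-dual or Hermitian-Einstein connections of bounded energy. We apply the local compactness theory, from \cite[\S4.4]{dk} in case (a) and from \cite{nak,tian} in case (b), on finitely many transversals meeting every leaf. After passing to a subsequence, we obtain a closed set on which the energy concentrates. It is locally finite in case (a), and has locally finite Hausdorff measure in codimension $4$ in case (b). Away from this set the connections are locally bounded in $C^\infty$ in Coulomb gauge.

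The energy densities are basic, so the concentration set is invariant under holonomy. It therefore defines a closed saturated set $\Sigma\subset X$. In case (a), $\Sigma$ meets each transversal in a locally finite set, and so is a finite union of closed leaves.

Exhaust $X\setminus\Sigma$ by open saturated sets $U_1\Subset U_2\Subset\cdots$. By Proposition \ref{prop:local} and a diagonal argument, there are basic gauge transformations $h_{i,m}$ over $U_m$ such that, for each $m$, the sequence $h_{i,m}^*A_i$ converges smoothly on $U_m$. The gauge transformations $h_{i,m}^{-1}h_{i,m+1}$ relate two convergent sequences of connections. After a further diagonal argument, they converge smoothly to basic gauge transformations over $U_m$.

Use these limits to glue the bundles $P|_{U_m}$ into a foliated bundle $P_\infty$ on $X\setminus\Sigma$. The limiting connections glue to a basic connection $A_\infty$. Each $h_{i,m}$ is now an isomorphism of foliated bundles $P_\infty|_{U_m}\to P|_{U_m}$, and $h_{i,m}^*A_i\to A_\infty$ as $i\to\infty$. Take $h_i=h_{i,m(i)}$, where $m(i)\to\infty$ sufficiently slowly.

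It remains to extend the limit across $\Sigma$. In case (a), Uhlenbeck's removable singularity theorem \cite[\S4.4]{d4} extends $(P_\infty,A_\infty)$ on each transversal. An isomorphism between smooth connections over a punctured ball extends smoothly over the puncture. So the local extensions glue to a foliated bundle on $X$. In case (b), the theorem of Bando and Siu \cite{bs} extends the limit on each transversal to a reflexive sheaf with an admissible Hermitian-Einstein metric. This extension is unique, so the local extensions again glue.
\end{proof}

\begin{remark}
The set $\Sigma$ is empty in case (a) if $\F$ has no closed leaves, and in case (b) if the complex codimension is $1$. The moduli space on a fixed foliated bundle is then itself compact. In particular, for anisotropic foliations this holds for the moduli spaces in the transverse Narasimhan-Seshadri theorem of \cite{bh2}.
\end{remark}

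\end{document}
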